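\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{question}[equation]{Question}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:general}}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{examples}[equation]{Examples}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbf{F}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sur}{Sur}
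\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rk}{rank}

\title{Nonsingularity modulo $p$ decides Cohen--Lenstra convergence\\ for random matrices with restricted support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix some entries of a square matrix over the $p$-adic integers to be zero, and choose the others independently from Haar measure. Jang, Kaplan, Lee and Yu conjectured that the cokernel converges to the Cohen--Lenstra distribution exactly when the probability of being nonsingular modulo $p$ tends to $\prod_{i\ge1}(1-p^{-i})$. They verified this for staircases, bands and certain double staircases.

We prove the conjecture for all patterns, with a two-sided linear bound in total variation. We then show that a condition of the same kind suffices for matrices with arbitrary independent entries, and use it to characterize the patterns on which Wood's universality theorem holds. As applications, we obtain an explicit criterion for all skew shapes and prove a conjecture of Kang, Lee and Yu on the least possible number of random entries. We also treat symmetric and alternating matrices.
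\end{abstract}

\section{Introduction}

This paper is about cokernels of random $p$-adic matrices in which some entries are not random. Fix a prime $p$ and put $c_m=\prod_{i=1}^m(1-p^{-i})$ for $0\le m\le\infty$. The Cohen--Lenstra distribution \cite{CL} gives a finite abelian $p$-group $G$ the probability $c_\infty/\#\Aut(G)$. We say that a sequence of random $\Zp$-modules \emph{converges to CL} if the probability of each such $G$ tends to this value.

Given a \emph{pattern} $B\subseteq\{1,\ldots,n\}^2$, let $X_B$ be the $n\times n$ matrix over $\Zp$ with independent Haar entries on $B$ and zeros elsewhere. Kang, Lee and Yu \cite{KLY} asked which sequences of patterns give cokernels that converge to CL. Three examples indicate what can happen.

\begin{examples}
\begin{enumerate}
\item If $B$ is the whole square, the cokernels converge to CL by a theorem of Friedman and Washington \cite{FW}. Wood \cite{Wood} showed that the same holds for any independent entries that are not too concentrated modulo $p$. She did so by proving that all the \emph{moments} $\EE\,\#\Sur(\cok X,G)$ tend to $1$.

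\item If $B$ is the band $|i-j|\le t_n$, M\'esz\'aros \cite{Mes} showed that the cokernels converge to CL if and only if $t_n-\log_pn\to\infty$.

\item If $B$ consists of the diagonal and a suitable fraction of full rows and columns, the cokernels converge to CL although the moment for $G=\ZZ/p\ZZ$ grows exponentially. This is Example~\ref{ex:arrow} below.
\end{enumerate}
\end{examples}

A cokernel is trivial exactly when the reduction $\ol{X}$ of the matrix modulo $p$ is nonsingular. Convergence to CL therefore forces $\PP(\det\ol{X}_B\ne0)\to c_\infty$. This condition involves only the number of invertible matrices over $\F$ with support in $B$. Jang, Kaplan, Lee and Yu proposed that it is also sufficient.

\begin{conjecture}[{\cite[Conj.\ 1.6]{JKLY}}]\label{conj:JKLY}
For any patterns $B_n\subseteq\{1,\ldots,n\}^2$, the cokernel of $X_{B_n}$ converges to CL if and only if $\PP(\det\ol{X}_{B_n}\neq0)\to c_\infty$.
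\end{conjecture}

They proved this when the zeros form one staircase, when $B_n$ is a band, and when the zeros form two symmetric staircases with steps of fixed size. Their proofs go through convergence of moments. The third example shows that this route is not available for general patterns.

\subsection*{Outline and summary of results}

Section~\ref{sec:def} fixes notation. The central quantity is the \emph{defect}
\[
\delta(B)=1-\frac{\PP(\det\ol{X}_B\ne0)}{c_n}.
\]
In Section~\ref{sec:haar} we prove Conjecture~\ref{conj:JKLY} in the following form, where $H_n$ is the Haar matrix with no prescribed zeros and $\TV$ is total variation distance.

\begin{thmA}
For every $n\ge 1$ and every pattern $B$,
\[
c_n\,\delta(B)\le\TV(\cok X_B,\cok H_n)\le\Big(c_n+\frac1{p-1}\Big)\delta(B).
\]
\end{thmA}

In particular, the distance lies between $\delta(B)/4$ and $3\delta(B)/2$ for all $p$, $n$ and $B$. The reason is that the full square maximizes the probability of nonsingularity. If a pattern nearly attains the maximum, then any few of its columns are usually Haar distributed modulo the remaining ones. Sorting matrices by their pivot columns turns this into a lower bound for the probability of each cokernel.

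Section~\ref{sec:general} removes the Haar assumption. Given numbers $\theta_{ij}\in[0,1]$, let $\delta(\theta)$ be the expected defect of the random pattern that contains each cell $(i,j)$ independently with probability $\theta_{ij}$. Call a matrix $Y$ over $\Zp$ \emph{$\theta$-spread} if its entries are independent and $|\EE\,\omega^{Y_{ij}}|\le1-\theta_{ij}$ for every primitive $p$th root of unity $\omega$.

\begin{thmB}
If $Y_n$ is an $n\times n$ matrix that is $\theta^{(n)}$-spread and $\delta(\theta^{(n)})\to0$, then $\cok Y_n$ converges to CL.
\end{thmB}

It follows, for instance, that when $p=2$ the criterion of Conjecture~\ref{conj:JKLY} is valid for every matrix whose entries are independent and each odd with probability at most $1/2$. We also obtain a necessary and sufficient condition for Wood's theorem to hold on a sequence of patterns. Sufficient conditions for universality with fixed or unevenly distributed entries were given in \cite{KLY,LP,Raj}.

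In Section~\ref{sec:explicit} we estimate the defect of every skew shape. This gives one explicit criterion covering the staircases and bands of \cite{JKLY,Mes}. We also prove \cite[Conj.\ 1.4]{KLY}: there are patterns converging to CL with $n(\log_pn+f(n))$ cells, however slowly $f(n)$ tends to infinity.

In Section~\ref{sec:sym} we prove the analogue of Conjecture~\ref{conj:JKLY} for alternating matrices and for symmetric matrices with Haar diagonal. We then find the least number of random entries in the symmetric case, answering a question from \cite[Sec.\ 1.2]{KLY}.

\section{Definitions}\label{sec:def}

We write $[n]=\{1,\ldots,n\}$ and $[r]_p=(p^r-1)/(p-1)$. A bar denotes reduction modulo $p$. For an $n\times n$ matrix $A$ over $\Zp$ with columns $A_1,\ldots,A_n$, the {\bf cokernel} is $\cok A=\Zp^n/\langle A_1,\ldots,A_n\rangle$ and the {\bf corank} is $n-\rk\ol A$. The {\bf rank} of a finite abelian $p$-group $G$ is $\dim G/pG$. Thus $\cok A\cong G$ implies that the corank of $A$ is the rank of $G$.

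For a pattern $B$, let $\sigma_j=\{i\mid(i,j)\in B\}$ be its $j$th column. For $T\subseteq[n]$, put
\[
K_T(A)=\{x\in\F^n\mid x\cdot\ol{A}_j=0\text{ for all }j\notin T\}.
\]
This space has dimension at least $\#T$, with equality exactly when the columns outside $T$ are independent modulo $p$. We say that $\sigma\subseteq[n]$ {\bf detects} a subspace $K\subseteq\F^n$ if no nonzero vector of $K$ vanishes at all coordinates in $\sigma$.

\begin{proposition}\label{prop:basic}
Let $y\in\Zp^n$ have independent Haar coordinates on $\sigma$ and zeros elsewhere.
\begin{enumerate}
\item[(i)] Let $K\subseteq\F^n$ have dimension $k$. Then $\PP(\ol y\perp K)$ equals $p^{-k}$ if $\sigma$ detects $K$, and is at least $p^{1-k}$ otherwise.
\item[(ii)] Let $L\subseteq\Zp^n$ be a submodule. If $\sigma$ detects $\ol L^{\perp}$, then the image of $y$ in $\Zp^n/L$ is Haar distributed.
\end{enumerate}
\end{proposition}

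\begin{proof}
The probability in (i) is $p^{-k'}$, where $k'$ is the dimension of the restriction of $K$ to $\sigma$. The hypothesis in (ii) says that $\F^\sigma+\ol L=\F^n$. By Nakayama's lemma the map $\Zp^\sigma\to\Zp^n/L$ is onto, so it carries Haar measure to Haar measure.
\end{proof}

The module $\cok H_n$ is almost surely finite, and it converges to CL \cite{FW}. All our limit laws are probability measures on countable sets, so convergence of individual probabilities is the same as convergence in total variation.

\section{The cokernel of \texorpdfstring{$X_B$}{XB} for an arbitrary pattern}\label{sec:haar}

We first compare ranks over $\F$, then prove the main estimate, and finally relate it to moments.

\subsection{Comparing ranks}

The next proposition uses a Fourier comparison of the kind introduced by Hal\'asz \cite{Hal} and by Kahn, Koml\'os and Szemer\'edi \cite{KKS}. The special case that enlarging a pattern makes full rank more likely appears in \cite{SGGC} and \cite[Sec.\ 4]{JKLY}. Here $\omega=e^{2\pi i/p}$.

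\begin{proposition}\label{prop:compare}
Let $X$ and $Y$ be random matrices of the same size over $\F$, each with independent columns. Suppose that, for all $j$ and all vectors $x$, the number $\EE\,\omega^{x\cdot X_j}$ is real and at least $|\EE\,\omega^{x\cdot Y_j}|$. Then $\PP(\rk Y\ge k)\ge\PP(\rk X\ge k)$ for all $k$.
\end{proposition}

\begin{proof}
For any subspace $W$,
\[
\PP(Y_j\in W)=\frac1{\#W^\perp}\sum_{x\in W^\perp}\EE\,\omega^{x\cdot Y_j}\le\PP(X_j\in W).
\]
Take $X$ and $Y$ independent, and change the columns of $X$ into those of $Y$ one at a time. At each step, condition on the other columns and let $W$ be their span. The rank is $\dim W$ if the column being changed lies in $W$, and $\dim W+1$ if it does not. So no step lowers the probability of rank at least $k$.
\end{proof}

The Fourier coefficient of the $j$th column of $\ol X_B$ at $x$ is $1$ if $x$ vanishes on $\sigma_j$, and $0$ otherwise. Hence $\delta(B)$ weakly decreases as $B$ grows. Since $\PP(\det\ol H_n\ne0)=c_n$, the defect is nonnegative. Moreover, the corank of $X_B$ stochastically dominates that of $H_n$.

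For $T\subseteq[n]$, let $I_T$ be the event that the columns of $\ol X_B$ outside $T$ are independent. Let $D_T$ be the event that $I_T$ holds and $\sigma_j$ detects $K_T(X_B)$ for every $j\in T$. Both events depend only on the columns outside $T$.

\begin{proposition}\label{prop:detect}
If $\#T=r\ge1$ and $\delta=\delta(B)$, then
\[
\PP(I_T)\ge(1-\delta)\frac{c_n}{c_r}\qquad\text{and}\qquad\PP(D_T)\ge(1-[r]_p\,\delta)\frac{c_n}{c_r}.
\]
\end{proposition}

\begin{proof}
Put $a=\PP(D_T)$, $b=\PP(I_T\setminus D_T)$ and $\gamma=c_n/c_r$. The probability that $n-r$ uniform vectors in $\F^n$ are independent is $\gamma$. Proposition~\ref{prop:compare} therefore gives $a+b\le\gamma$.

Condition on the columns outside $T$, assume $I_T$, and reveal the columns in $T$ one by one. By Proposition~\ref{prop:basic}(i), a column leaves a given subspace of codimension $k$ with probability at most $1-p^{-k}$. So the conditional probability of nonsingularity is at most $c_r$. If $D_T$ fails, begin with a column $j$ for which $\sigma_j$ does not detect $K_T(X_B)$. The first factor is then at most
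\[
1-p^{1-r}=(1-p^{-r})(1-1/[r]_p).
\]
Averaging and dividing by $c_r$, we obtain
\[
(1-\delta)\gamma\le a+(1-1/[r]_p)\,b .
\]
This gives the first claim. Multiplying by $[r]_p$ gives
\[
a\ge[r]_p(1-\delta)\gamma-([r]_p-1)(a+b)\ge(1-[r]_p\,\delta)\gamma.\qedhere
\]
\end{proof}

\subsection{The distance from the unrestricted law}

We now sort matrices by the outcome of Gaussian elimination, as is done in \cite{Hag,KLM} to count matrices with restricted support. For a general pattern the resulting classes have no product formula, but they do have a product lower bound.

\begin{theorem}\label{thm:main}
Let $n\ge1$, let $B\subseteq[n]\times[n]$, and let $G$ be a finite abelian $p$-group of rank $r\ge1$. Then
\begin{equation}\label{eq:pointwise}
\PP(\cok X_B\cong G)\ge\big(1-[r]_p\,\delta(B)\big)\,\PP(\cok H_n\cong G).
\end{equation}
Consequently,
\[
c_n\,\delta(B)\le\TV(\cok X_B,\cok H_n)\le\Big(c_n+\frac1{p-1}\Big)\delta(B).
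\]
\end{theorem}

\begin{proof}
Write $X=X_B$. We may assume $r\le n$. Call a column of $\ol X$ a \emph{pivot} if it is not in the span of the columns to its left. Fix $T\subseteq[n]$ of size $r$, and let $E_T$ be the event that $T$ is the set of non-pivot columns. For $j\in T$, put
\[
W_j=\langle\ol X_i\mid i<j,\ i\notin T\rangle,\qquad d_j=\#\{i<j\mid i\notin T\}.
\]
Then $E_T$ holds if and only if $I_T$ holds and $\ol X_j\in W_j$ for all $j\in T$.

Condition on the columns outside $T$ and assume $D_T$. Then $\dim W_j=d_j$, and the quotient $Q$ of $\Zp^n$ by these columns is free of rank $r$. For $j\in T$ write $X_j=u_j+pv_j$, where $u_j$ has entries in $\{0,\ldots,p-1\}$. All the vectors $u_j$ and $v_j$ are independent, and $v_j$ is Haar on $\Zp^{\sigma_j}$.

By Proposition~\ref{prop:basic}(i), we have $\PP(\ol u_j\in W_j)\ge p^{d_j-n}$. Condition further on vectors $u_j$ with $\ol u_j\in W_j$. The image of $u_j$ then lies in $pQ$. By Proposition~\ref{prop:basic}(ii), the image of $v_j$ is Haar on $Q$. So the columns in $T$ map to independent Haar elements of $pQ$, and $\cok X$ has the law of $\cok(pH_r)$. Therefore
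\begin{equation}\label{eq:cell}
\PP(E_T,\ \cok X\cong G)\ge\PP(D_T)\cdot\prod_{j\in T}p^{d_j-n}\cdot\PP(\cok(pH_r)\cong G).
\end{equation}
For the full square, $D_T=I_T$ has probability $c_n/c_r$ and \eqref{eq:cell} is an equality. The last two factors do not depend on $B$. Applying Proposition~\ref{prop:detect} and summing over $T$ proves \eqref{eq:pointwise}.

The probabilities of the trivial group differ by exactly $c_n\delta(B)$, which gives the lower bound on the distance. For the upper bound, let $\kappa$ be the corank of $H_n$. Counting nonzero kernel vectors gives $\EE(p^{\kappa}-1)=1-p^{-n}$. Summing the positive parts of $\PP(\cok H_n\cong G)-\PP(\cok X\cong G)$ over all $G$, we find
\[
\TV(\cok X,\cok H_n)\le c_n\delta(B)+\delta(B)\,\EE[\kappa]_p\le\Big(c_n+\frac1{p-1}\Big)\delta(B).\qedhere
\]
\end{proof}

Since $\delta(B_n)\to0$ is equivalent to $\PP(\det\ol X_{B_n}\ne0)\to c_\infty$, we have the following.

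\begin{corollary}\label{cor:JKLY}
Conjecture~\ref{conj:JKLY} is true.
\end{corollary}

\subsection{One moment is sufficient but not necessary}

For $x\in\F^n$, let $N(x)$ be the set of $j$ such that $\sigma_j$ meets $\supp x$. The first moment is
\[
M(B)=\EE\,\#\Sur(\cok X_B,\ZZ/p\ZZ)=\sum_{x\ne0}p^{-\#N(x)} .
\]
It is the expected number of nonzero vectors in the left kernel of $\ol X_B$, so it is unchanged when $B$ is transposed.

\begin{corollary}\label{cor:moment}
We have $(p-1)\,c_n\,\delta(B)\le M(B)-1+p^{-n}$. In particular, if $M(B_n)\to1$ then $\cok X_{B_n}$ converges to CL.
\end{corollary}

\begin{proof}
Let $\kappa_B$ and $\kappa$ be the coranks of $X_B$ and $H_n$. Then
\[
M(B)-1+p^{-n}=\EE p^{\kappa_B}-\EE p^{\kappa}=\sum_{k\ge1}(p^k-p^{k-1})\big(\PP(\kappa_B\ge k)-\PP(\kappa\ge k)\big).
\]
Every term is nonnegative by stochastic domination, and the first is $(p-1)c_n\delta(B)$.
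\end{proof}

\begin{example}\label{ex:arrow}
Let $n=t+k$, and let $B$ consist of the diagonal, the last $k$ rows and the last $k$ columns. Strict convexity of $s\mapsto p^s$ gives $p^{1/p}<2-1/p$. So we may let $n\to\infty$ in such a way that
\[
k/t\to\alpha,\qquad 1/p<\alpha<\log_p(2-1/p).
\]
The vectors supported in $[t]$ show that $M(B)\ge p^{-k}\big((2-1/p)^t-1\big)$, which grows exponentially.

Let $z$ be the number of zeros among the first $t$ diagonal entries of $\ol X_B$. Eliminating with the other $t-z$ of these entries leaves a matrix
\[
\begin{bmatrix}0&U\\V&W\end{bmatrix},
\]
where $U$, $V$ and $W$ are independent and uniform of sizes $z\times k$, $k\times z$ and $k\times k$. This is nonsingular exactly when $U$ and $V$ have rank $z$ and $W$ induces an isomorphism from the kernel of $U$ to the cokernel of $V$. For $z\le k$ this has probability $(c_k/c_{k-z})^2c_{k-z}$. Since $z/t\to1/p$ in probability, we have $k-z\to\infty$ in probability, and so $\delta(B)\to0$. Thus $\cok X_B$ converges to CL.
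\end{example}

\section{Matrices with arbitrary independent entries}\label{sec:general}

Given $\theta\in[0,1]^{n\times n}$, let $B_\theta$ be the random pattern described in the introduction, and let $X_\theta=X_{B_\theta}$. The $(i,j)$ entry of $X_\theta$ is Haar with probability $\theta_{ij}$ and zero otherwise, and
\[
\delta(\theta)=\EE\,\delta(B_\theta)=1-\PP(\det\ol X_\theta\neq0)/c_n.
\]
The bounds in Proposition~\ref{prop:detect} are linear in $\delta$, so they hold for $X_\theta$ with $\delta=\delta(\theta)$.

The nontrivial Fourier coefficients of the $(i,j)$ entry of $\ol X_\theta$ all equal $1-\theta_{ij}$. If $Y$ is $\theta$-spread, Proposition~\ref{prop:compare} therefore applies to any submatrix of $\ol X_\theta$ and the corresponding submatrix of $\ol Y$.

The last step of the next proof is a column exposure argument in the manner of \cite{Map,NW}; see also \cite{Lvov}. The new part is that the required information about kernel vectors comes from the defect alone.

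\begin{theorem}\label{thm:general}
If $Y_n$ is an $n\times n$ matrix that is $\theta^{(n)}$-spread and $\delta(\theta^{(n)})\to0$, then $\cok Y_n$ converges to CL.
\end{theorem}

\begin{proof}
We drop the index $n$. Take $B_\theta$ and $X_\theta$ independent of $Y$, and let $\sigma_j$ be the $j$th column of $B_\theta$. Let $T_r$ be the set of the last $r$ indices, and put $K_r=K_{T_r}(Y)$ and $\varepsilon_r=1-c_\infty/c_r$. Note that $\varepsilon_r\to0$. By Propositions~\ref{prop:compare} and~\ref{prop:detect},
\begin{equation}\label{eq:indep}
\limsup_{n\to\infty}\PP(\dim K_r>r)\le\varepsilon_r .
\end{equation}

\emph{Step 1: for fixed $s$, the probability that some $\sigma_j$ with $j\in T_s$ fails to detect $K_s$ tends to $0$.}
Fix $j\in T_s$. Failure means that the submatrix of $\ol Y$ with rows outside $\sigma_j$ and columns outside $T_s$ has dependent rows. Conditioning on $\sigma_j$ does not affect the columns of $X_\theta$ outside $T_s$. By Proposition~\ref{prop:compare}, the probability of failure is thus at most the probability that $\sigma_j$ fails to detect $K_{T_s}(X_\theta)$.

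For $u\ge s$ we have $K_{T_s}(X_\theta)\subseteq K_{T_u}(X_\theta)$. So the latter event is disjoint from $D_{T_u}$, and has probability at most
\[
1-\big(1-[u]_p\,\delta(\theta)\big)c_n/c_u .
\]
Let $n\to\infty$ and then $u\to\infty$.

\medskip
For $0<\lambda\le1$ and $x\in\F^n$, define
\[
\varphi_{j,\lambda}(x)=\prod_{i\in\supp x}(1-\lambda\theta_{ij})=\EE\,(1-\lambda)^{\#(\sigma_j\cap\supp x)},
\]
with the convention $0^0=1$.

\emph{Step 2: for fixed $r$ and $\lambda$, and for $j\in T_r$, the sum $\Phi=\sum_{0\ne x\in K_r}\varphi_{j,\lambda}(x)$ tends to $0$ in probability.}
Fix $s>r$. Given $\eta>0$, let $E$ be the event that $\dim K_s=s$ and
\[
\PP(\sigma_l\text{ fails to detect }K_s\mid K_s)\le\eta\qquad\text{for all }l\in T_s .
\]
By Step 1, Markov's inequality and \eqref{eq:indep}, we can choose $\eta=\eta_n\to0$ so that $\liminf\PP(E)\ge1-\varepsilon_s$.

Condition on the columns of $Y$ outside $T_s$ and assume $E$. For nonzero $x\in K_s$ and $l\in T_s$, each nontrivial Fourier coefficient of $x\cdot\ol Y_l$ has absolute value at most
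\[
\varphi_{l,1}(x)=\PP(\sigma_l\cap\supp x=\varnothing)\le\eta.
\]
Hence $x$ lies in $K_r$ with probability at most $(1/p+\eta)^{s-r}$.

If $\sigma_j$ detects $K_s$, then it contains $s$ coordinates that map $K_s$ bijectively onto $\F^s$. It follows that
\[
\sum_{x\in K_s}\varphi_{j,\lambda}(x)\le\big(1+(p-1)(1-\lambda)\big)^s+\eta p^s .
\]
Multiplying the last two bounds gives
\[
\limsup_{n\to\infty}\EE(\Phi\,\mathbf 1_E)\le p^r\big(1-\lambda(1-1/p)\big)^s .
\]
Both this bound and $\varepsilon_s$ tend to $0$ as $s\to\infty$, which proves the claim.

\medskip
\emph{Step 3: the cokernel modulo $p^k$.}
Fix $k$ and $r$, and put $R=\ZZ/p^k\ZZ$ and $\lambda=p^{-2k}$. Condition on the columns of $Y$ outside $T_r$ and assume $\dim K_r=r$. The quotient $Q$ of $R^n$ by these columns is isomorphic to $R^r$.

Let $\chi$ be a nontrivial character of $Q$, written on $R^n$ as $\chi(y)=\prod_i\chi_i(y_i)$. There is a power $m\le p^{k-1}$ of $p$ for which $\chi^m$ has order $p$. Then $\chi^m(y)=\omega^{x\cdot\ol y}$ for some nonzero $x\in K_r$.

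For any character $\psi$ we have $|\EE\psi(\xi)|^2=\EE\,\mathrm{Re}\,\psi(\xi-\xi')$, where $\xi'$ is an independent copy of $\xi$. Together with $1-\cos mt\le m^2(1-\cos t)$, this shows that for $i\in\supp x$,
\[
\theta_{ij}\le1-|\EE\chi_i^m(Y_{ij})|^2\le m^2\big(1-|\EE\chi_i(Y_{ij})|^2\big)\le p^{2k}\big(1-|\EE\chi_i(Y_{ij})|\big).
\]
Thus $|\EE\chi(Y_j)|\le\varphi_{j,\lambda}(x)$.

The group $Q$ has only $p^{kr}$ characters. By Step 2, the images in $Q$ of the last $r$ columns are therefore asymptotically uniform, and they are conditionally independent. With \eqref{eq:indep} this gives
\[
\limsup_{n\to\infty}\TV(\cok Y\otimes R,\ \cok H_r\otimes R)\le\varepsilon_r .
\]
Given $G$, choose $k$ with $p^{k-1}G=0$. A finitely generated $\Zp$-module $L$ then satisfies $L\otimes R\cong G$ if and only if $L\cong G$. Letting $r\to\infty$ completes the proof.
\end{proof}

We record two situations in which the condition is also necessary.

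\begin{corollary}\label{cor:lazy}
Let $Y_n$ be an $n\times n$ matrix over $\Zp$ with independent entries. Suppose that each entry takes all nonzero residues modulo $p$ with one common probability, which is at most $1/p$ and may depend on the entry. Then $\cok Y_n$ converges to CL if and only if $\PP(\det\ol Y_n\ne0)\to c_\infty$.
\end{corollary}

\begin{proof}
Write the common probability as $\theta_{ij}/p$. Then $Y_n$ is $\theta$-spread, and $\ol Y_n$ has the law of $\ol X_\theta$.
\end{proof}

Following Wood, call $\xi\in\Zp$ {\bf $\epsilon$-balanced} if each residue modulo $p$ has probability at most $1-\epsilon$. Call a sequence of patterns $B_n$ {\bf universal} if, for every $\epsilon>0$, convergence to CL holds for all matrices with independent entries that are $\epsilon$-balanced on $B_n$. No condition is imposed on the entries outside $B_n$.

\begin{corollary}\label{cor:universal}
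The sequence $B_n$ is universal if and only if $\delta(t\mathbf 1_{B_n})\to0$ for every fixed $t\in(0,1]$.
\end{corollary}

\begin{proof}
The entries of $X_{t\mathbf 1_{B_n}}$ on $B_n$ are $t(1-1/p)$-balanced, so the condition is necessary. Conversely, if $\xi$ is $\epsilon$-balanced and $\omega$ is any primitive $p$th root of unity, then
\[
1-|\EE\,\omega^\xi|^2\ge\PP(\ol\xi\ne\ol{\xi'})\big(1-\cos(2\pi/p)\big)\ge8\epsilon/p^2.
\]
So Theorem~\ref{thm:general} applies with $t=4\epsilon/p^2$.
\end{proof}

\begin{remark}\label{rem:filling}
Take $\theta=\mathbf 1_{B_n}$ in Theorem~\ref{thm:general}. If $\cok X_{B_n}$ converges to CL, it still does so after the zeros are replaced by arbitrary constants and the Haar entries by any independent entries that are uniform modulo $p$.
\end{remark}

\section{Studying \texorpdfstring{$\delta(B)$}{the defect} when \texorpdfstring{$B$}{B} is a skew shape or is sparse}\label{sec:explicit}

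\subsection{Skew shapes}

Let $a_1\le\cdots\le a_n$ and $b_1\le\cdots\le b_n$ satisfy $1\le a_j\le j\le b_j\le n$, and let
\[
B=\{(i,j)\mid a_j\le i\le b_j\}.
\]
This is a band of variable width. Reversing the order of its rows gives a skew Young diagram in English notation. Define
\[
\beta(B)=\sum_{j:\,b_j<n}p^{-(b_j-j)}+\sum_{j:\,a_j>1}p^{-(j-a_j)} .
\]

We use a formula of Klein, Lewis and Morales \cite[Thm.\ 4.2]{KLM}, which extends Haglund's formula for straight shapes \cite{Hag}. For a skew Young diagram $S\subseteq[n]\times[n]$, the number of invertible matrices over $\F$ with support in $S$ is
\begin{equation}\label{eq:KLM}
(p-1)^np^{\#S-n}\sum_Cp^{-\inv_{\sf NE}(C,S)}.
\end{equation}
Here $C$ runs over placements of $n$ non-attacking rooks on $S$, and $\inv_{\sf NE}(C,S)$ counts the unoccupied cells of $S$ that are neither above a rook in their column nor to the right of a rook in their row.

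\begin{theorem}\label{thm:skew}
For $B$ as above,
\[
1-e^{-\beta(B)/(4p)}\le\delta(B)\le\beta(B)/p .
\]
Hence, for a sequence of such patterns, $\cok X_{B_n}$ converges to CL if and only if $\beta(B_n)\to0$.
\end{theorem}

\begin{proof}
A cell counted by $\inv_{\sf NE}$ has a rook above it and a rook to its right. Conversely, two rooks in northwest--southeast position determine such a cell, and it lies in $S$ because $S$ is a skew diagram. When the rows are reversed, these pairs become the inversions of a permutation. So \eqref{eq:KLM} gives
\[
\PP(\det\ol X_B\ne0)=(1-1/p)^n\sum_{w\subseteq B}p^{-\inv(w)},
\]
where the sum is over permutations whose matrices are supported in $B$.

Dividing by the same identity for the full square shows that $\delta(B)=\PP(w\not\subseteq B)$, where $w$ is drawn from the Mallows distribution, with probabilities proportional to $p^{-\inv(w)}$. Now $B$ is the intersection of $B^+=\{(i,j)\mid i\le b_j\}$ and $B^-=\{(i,j)\mid i\ge a_j\}$, which are patterns of the same type. Therefore
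\[
\max\big(\delta(B^+),\delta(B^-)\big)\le\delta(B)\le\delta(B^+)+\delta(B^-).
\]
The columns of $B^+$ are nested, so
\[
1-\delta(B^+)=\prod_{j=1}^n\frac{1-p^{-(b_j-j+1)}}{1-p^{-(n-j+1)}} .
\]
The $j$th factor is $1$ if $b_j=n$. Otherwise it is $1-x_j$ with $\frac12p^{-(b_j-j+1)}\le x_j\le p^{-(b_j-j+1)}$. It follows that
\[
1-e^{-\beta(B^+)/(2p)}\le\delta(B^+)\le\beta(B^+)/p.
\]
A half-turn of the square gives the same bounds for $B^-$. Since $\beta(B)=\beta(B^+)+\beta(B^-)$, the inequalities follow. The last assertion follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
For the band $|i-j|\le t$ with $t<n$, we have $\beta(B)=2(n-t-1)p^{-t}$. This tends to $0$ exactly when $t-\log_pn\to\infty$, which recovers the threshold of M\'esz\'aros.
\end{example}

\subsection{The sparsest patterns}

Kang, Lee and Yu \cite[Thm.\ 4.1]{KLY} showed that convergence to CL requires $\#B_n/n-\log_pn\to\infty$. They conjectured that this is best possible, and as evidence they proved the following.

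\begin{theorem}[{\cite[Thm.\ 1.5]{KLY}}]\label{thm:KLY}
Let $t_n\le n$ be positive integers with $t_n-\log_pn\to\infty$. There are patterns $B_n\subseteq[n]\times[n]$ with at most $t_n$ cells in each column such that $M(B_n)\to1$.
\end{theorem}

Because one moment suffices, their conjecture follows.

\begin{corollary}[{\cite[Conj.\ 1.4]{KLY}}]\label{cor:KLY}
Let $a_n\le n^2$ be positive integers with $a_n/n-\log_pn\to\infty$. There are patterns with $\#B_n=a_n$ for which $\cok X_{B_n}$ converges to CL.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:KLY} with $t_n=\lfloor a_n/n\rfloor$ for large $n$. By Corollary~\ref{cor:moment}, the defects tend to $0$. Add cells until there are $a_n$ of them. This does not increase the defect, so Theorem~\ref{thm:main} applies.
\end{proof}

\section{Symmetric and alternating matrices}\label{sec:sym}

Let $\Gamma$ be a simple graph on $[n]$, and let $N(v)$ be the set of neighbors of a vertex $v$. We consider two models $A=A_\Gamma$ over $\Zp$. In both, the entries above the diagonal are independent, Haar on the edges of $\Gamma$ and zero elsewhere. In the {\bf symmetric model}, $A^{\mathsf T}=A$ and the diagonal entries are further independent Haar variables. In the {\bf alternating model}, $A^{\mathsf T}=-A$ and $n$ is even.

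Let $F_m$ be the matrix of the complete graph on $m$ vertices. Its cokernel converges to a probability distribution $\mu$ on finite abelian $p$-groups. This is proved in \cite{CKLPW} for the symmetric model and in \cite{BKLPR} for the alternating model, where $m$ runs through even integers. Put
\[
s_m=\prod_{\substack{1\le i\le m\\ i\text{ odd}}}(1-p^{-i}),\qquad e_m=\prod_{\substack{1\le i\le m\\ i\text{ even}}}(1-p^{-i}).
\]
In both models $\PP(\det\ol F_m\ne0)=s_m$ \cite{MacW}.

\subsection{The nonsingularity criterion}

We expose one vertex at a time; compare \cite{Shen} for matrices without prescribed zeros. Define
\[
h_j(k)=c_j/e_{j-k}\quad\text{for }0\le k\le j,\qquad h_j(k)=0\quad\text{for }k>j.
\]
Then $h_j(0)=s_j$, the function $h_j$ is weakly decreasing, and $h_j(k)>h_j(k+2)$ for $k\le j$.

\begin{proposition}\label{prop:border}
Take a fixed symmetric or alternating matrix of corank $k$. Border it with $j$ further rows and columns, chosen from Haar measure subject only to the symmetry. In the alternating case, assume that the total size is even.

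The result is nonsingular modulo $p$ with probability $h_j(k)$. If $k\le j$, then conditionally on an event of probability $c_j/c_{j-k}$, its cokernel has the law of $\cok F_{j-k}$.
\end{proposition}

\begin{proof}
After a congruence, the fixed matrix is the direct sum of an invertible block and a $k\times k$ block $A_0$ divisible by $p$. Eliminate the invertible block. This adds an independent term to the $j\times j$ corner, which therefore remains Haar.

Nonsingularity requires the $k\times j$ block beside $A_0$ to have rank $k$ modulo $p$. This is impossible if $k>j$, and otherwise has probability $c_j/c_{j-k}$. On this event, a congruence in the last $j$ coordinates brings that block to the form $[\,I\ \ 0\,]$, and the corner is still Haar. The leading $2k\times2k$ block is now invertible. Eliminating it leaves a matrix distributed as $F_{j-k}$. Finally, $(c_j/c_{j-k})s_{j-k}=h_j(k)$.
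\end{proof}

\begin{theorem}\label{thm:sym}
In either model, $\cok A_{\Gamma_n}$ converges to $\mu$ if and only if $\PP(\det\ol A_{\Gamma_n}\ne0)\to s_\infty$.
\end{theorem}

\begin{proof}
Necessity follows by considering the trivial group. For sufficiency, put $\varepsilon_n=s_n-\PP(\det\ol A\ne0)$, so that $\varepsilon_n\to0$. For $U\subseteq[n]$, let $A_U$ be the principal submatrix on $U$, let $K(U)=\ker\ol A_U$, and let $k(U)=\dim K(U)$. Say that $v\notin U$ is \emph{bad for $U$} if $N(v)\cap U$ does not detect $K(U)$.

\medskip
\emph{Step 1: a supermartingale.}
Condition on $A_U$, with $k=k(U)$ and $j=n-\#U$. Add a vertex $v$, with new column $y\in\Zp^U$ and new diagonal entry $z$. If $\ol y\not\perp K(U)$, the corank drops by $1$. Otherwise $\ol y$ lies in the image of $\ol A_U$ and can be cleared by a congruence. In that case the corank rises by $1$ with probability $\rho$ and is unchanged with probability $1-\rho$. Here $\rho=1/p$ in the symmetric model and $\rho=1$ in the alternating model.

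Let $\pi=\PP(\ol y\perp K(U))$, so that $\pi\ge p^{-k}$. When $\pi=p^{-k}$, the step is that of a full Haar border, and $h_{j-1}(k(U\cup\{v\}))$ has mean $h_j(k)$ by Proposition~\ref{prop:border}. This is always the case if $k=0$. For $k\ge1$ the mean is
\[
h_j(k)-(\pi-p^{-k})\big(h_{j-1}(k-1)-(1-\rho)h_{j-1}(k)-\rho\,h_{j-1}(k+1)\big).
\]
The subtracted term is nonnegative. If $v$ is bad for $U$ and $k\le j$, then $\pi\ge p^{1-k}$, and the term is at least some $\eta_j>0$ depending only on $j$ and $p$.

So along any ordering of the vertices, $h_{n-\#U}(k(U))$ is a supermartingale. It starts at $s_n$, and its final mean is $s_n-\varepsilon_n$. Every pair $(U,v)$ occurs in some ordering. Hence, whenever $\#U=n-j$ and $v\notin U$,
\begin{equation}\label{eq:super}
\EE\,h_j(k(U))\ge s_n-\varepsilon_n,\qquad\PP\big(k(U)\le j,\ v\text{ is bad for }U\big)\le\varepsilon_n/\eta_j .
\end{equation}
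For $j\ge L\ge 0$, the first inequality gives
\[
\PP(k(U)\ge j-L)\cdot c_j(1/e_j-1/e_L)\le s_j-s_n+\varepsilon_n.
\]
Since $e_\infty<e_L$, we conclude that for each fixed $L$,
\begin{equation}\label{eq:tight}
\lim_{j\to\infty}\ \limsup_{n\to\infty}\ \max_{\#U=n-j}\PP(k(U)\ge j-L)=0 .
\end{equation}

\emph{Step 2: the minimum degree tends to infinity.}
Suppose that, for infinitely many $n$, some vertex $v$ has degree at most $d$. Take an odd $j>d$ and a set $U$ of size $n-j$ that avoids $v$ and $N(v)$. Then $v$ is bad for $U$ whenever $k(U)\ge1$.

This event has probability at least $1/p$. Indeed, in the alternating model $\#U$ is odd. In the symmetric model, the supermartingale for the graph induced on $U$ gives $\PP(k(U)=0)\le s_{\#U}\le1-1/p$. For large $j$ this contradicts \eqref{eq:super} and \eqref{eq:tight}.

\medskip
\emph{Step 3: for fixed $j$, the probability that $v$ is bad for $U$ tends to $0$, uniformly over $\#U=n-j$ and $v\notin U$.}
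Fix $j'>j$. By Step 2, for large $n$ we can remove $j'-j$ neighbors of $v$ from $U$. Call the resulting set $U'$. A vector of $K(U)$ that vanishes on $N(v)\cap U$ is supported in $U'$, so it belongs to $K(U')$. Thus if $v$ is bad for $U$, it is bad for $U'$. By \eqref{eq:super}, this has probability at most
\[
\varepsilon_n/\eta_{j'}+\PP(k(U')>j').
\]
Let $n\to\infty$ and then $j'\to\infty$, using \eqref{eq:tight}.

\medskip
\emph{Step 4: replacing the last vertices.}
Let $A^{(i)}$ be the matrix $A_{[i]}$ with a full Haar border of width $n-i$, so that $A^{(n)}=A$. Condition on $A_{[i]}$, and let $y$ and $z$ be the next column and diagonal entry. Replacing $y$ by $y+A_{[i]}w$ is achieved by a congruence. In the symmetric model this shifts the Haar variable $z$ by an amount that does not depend on $z$. In the alternating model it keeps $z=0$. It also preserves the law of the later Haar border.

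The conditional law of the final cokernel therefore depends on $y$ only through its class in $\cok A_{[i]}$. If $i+1$ is not bad for $[i]$, then by Proposition~\ref{prop:basic}(ii) this class is Haar distributed, for $A^{(i+1)}$ as well as for $A^{(i)}$. So
\[
\TV(\cok A^{(i+1)},\cok A^{(i)})\le\PP(i+1\text{ is bad for }[i]).
\]
By Step 3, $\TV(\cok A,\cok A^{(n-j)})\to0$ for fixed $j$. Proposition~\ref{prop:border} gives
\[
\TV(\cok A^{(n-j)},\mu)\le\PP\big(k([n-j])\ge j-L\big)+\Big(1-\frac{c_\infty}{c_L}\Big)+\sup_{m>L}\TV(\cok F_m,\mu).
\]
Let $n$, then $j$, then $L$ tend to infinity, and apply \eqref{eq:tight}.
\end{proof}

\subsection{The sparsest symmetric patterns}

From now on we consider only symmetric matrices. For $x\in\F^n$, let $N[x]$ consist of $\supp x$ and its neighbors in $\Gamma$. The vector $\ol Ax$ is uniform on $\F^{N[x]}$: the diagonal entries randomize the coordinates in $\supp x$, and the other coordinates involve disjoint sets of entries. So the expected number of nonzero kernel vectors is
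\[
M(\Gamma)=\sum_{x\ne0}p^{-\#N[x]}.
\]

\begin{corollary}\label{cor:symmoment}
If $M(\Gamma_n)\to1$, then $\cok A_{\Gamma_n}$ converges to $\mu$.
\end{corollary}

\begin{proof}
We couple the coranks of $A_\Gamma$ and $F_n$, one vertex at a time, so that the first is never smaller than the second. If they are equal, this is possible because $\pi\ge p^{-k}$. If they are $k+1$ and $k$, the second rises with probability $p^{-k-1}$, and the first avoids dropping with probability at least $p^{-k-1}$. A gap of $2$ or more cannot be reversed in one step.

The computation in Corollary~\ref{cor:moment} now gives $0\le(p-1)\big(s_n-\PP(\det\ol A_\Gamma\ne0)\big)\le M(\Gamma)-1+p^{-n}$. Apply Theorem~\ref{thm:sym}.
\end{proof}

In the next statement, diagonal entries may also be fixed to be zero.

\begin{theorem}\label{thm:symsparse}
Let $a_n\le\binom{n+1}2$ be positive integers. The following are equivalent.
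\begin{enumerate}
\item[(i)] There are symmetric $n\times n$ matrices whose cokernels converge to $\mu$ and which have, on and above the diagonal, exactly $a_n$ independent Haar entries and zeros elsewhere.
\item[(ii)] $2a_n/n-\log_pn\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (ii). Put $\ell=\lfloor n/2\rfloor$ and $t=\min(\ell,\lfloor2a_n/n\rfloor-4)$. Apply Theorem~\ref{thm:KLY} separately along even and odd $n$. It gives $B\subseteq[\ell]\times[\ell]$ with $\#B\le\ell t$ and $M(B)\to1$. Let $\Gamma$ be the bipartite graph of $B$ on $2\ell$ vertices, and write $x=(x_1,x_2)$ according to its two sides.

The vectors with $x_1\neq0$ and $x_2\ne0$ contribute at most $M(B)^2$ to $M(\Gamma)$. Those with $x_2=0$ contribute
\[
\sum_{x_1\ne0}p^{-\#\supp x_1-\#N(x_1)}\le\sum_{x_1\ne0}\big(p^{-\#N(x_1)}-p^{-\ell}\big)+p^{-\ell}(2-1/p)^\ell .
\]
The sum on the right is $M(B)-1+p^{-\ell}$, so this tends to $0$. The same holds for $x_1=0$. Since $M(\Gamma)\ge1-p^{-2\ell}$, we get $M(\Gamma)\to1$.

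If $n$ is odd, add a vertex adjacent to all the others. This replaces $M(\Gamma)$ by $1-1/p+M(\Gamma)/p$. The number of Haar entries is at most $\ell t+2n\le a_n$. Adding edges does not increase $M(\Gamma)$, so (i) follows from Corollary~\ref{cor:symmoment}.

Now suppose that (i) holds but $2a_n/n\le\log_pn+C$ along a subsequence, with $C\ge0$. Order the rows so that their numbers of Haar entries satisfy $d_1\le\cdots\le d_n$. Then $\sum d_i\le n(\log_pn+C)$. Fix $k$ and put $\ell=\lfloor n/k\rfloor$. For $g\in[k]$, let
\[
J_g=\{g,\,g+k,\ldots,g+(\ell-2)k\}.
\]
Each $d_{g+uk}$ is at most the average of $d_{(u+1)k+1},\ldots,d_{(u+2)k}$. So the sum of the $d_i$ over $J_g$ is at most $\frac1k\sum_{i=1}^n d_i$, and their average is at most $\log_pn+C+o(1)$.

Let $Z_g$ count the rows in $J_g$ that vanish modulo $p$. By convexity, $\EE Z_g\ge p^{-C}/(2k)$ for large $n$. Two rows share at most one variable, so $\EE Z_g^2\le\EE Z_g+p(\EE Z_g)^2$. The Cauchy--Schwarz inequality then gives $\PP(Z_g>0)\ge c/k$, where $c>0$ depends only on $p$ and $C$.

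The events $Z_g>0$ are all increasing in the set of variables that vanish modulo $p$, so they are positively correlated by Harris's inequality \cite{Har}. The corank is therefore at least $k$ with probability at least $(c/k)^k$. Passing to the limit, $\mu(\text{rank}\ge k)\ge(c/k)^k$.

On the other hand, $\F^n$ has at most $p^{k(n-k)}/c_\infty$ subspaces of dimension $k$. Each lies in the kernel of $\ol F_n$ with probability $p^{-kn+\binom k2}$. Hence $\mu(\text{rank}\ge k)\le p^{-k(k+1)/2}/c_\infty$, which is a contradiction for large $k$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:sym} needs some hypothesis on the diagonal. Let $p=2$, let $n$ be even, and take a Haar symmetric matrix with zero diagonal. Its reduction is a uniform alternating matrix, so it is nonsingular with probability $s_n$. But its corank is always even, so its cokernel does not converge to the symmetric law.
\end{remark}

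This obstruction is special to $p=2$, and we leave the other primes open.

\begin{question}
For odd $p$, does Theorem~\ref{thm:sym} remain true for symmetric matrices in which some diagonal entries are fixed to be zero?
\end{question}

\begin{thebibliography}{99}

\bibitem{BKLPR} M.~Bhargava, D.~M. Kane, H.~W. Lenstra, Jr., B.~Poonen, and E.~Rains. Modeling the distribution of ranks, Selmer groups, and Shafarevich--Tate groups of elliptic curves. \emph{Camb. J. Math.}, 3:275--321, 2015.

\bibitem{CKLPW} J.~Clancy, N.~Kaplan, T.~Leake, S.~Payne, and M.~M. Wood. On a Cohen--Lenstra heuristic for Jacobians of random graphs. \emph{J. Algebraic Combin.}, 42:701--723, 2015.

\bibitem{CL} H.~Cohen and H.~W. Lenstra, Jr. Heuristics on class groups of number fields. In \emph{Number Theory, Noordwijkerhout 1983}, Lecture Notes in Math.\ 1068, pages 33--62. Springer, 1984.

\bibitem{FW} E.~Friedman and L.~C. Washington. On the distribution of divisor class groups of curves over a finite field. In \emph{Th\'eorie des nombres (Quebec, 1987)}, pages 227--239. de Gruyter, 1989.

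\bibitem{Hag} J.~Haglund. $q$-rook polynomials and matrices over finite fields. \emph{Adv. in Appl. Math.}, 20:450--487, 1998.

\bibitem{Hal} G.~Hal\'asz. Estimates for the concentration function of combinatorial number theory and probability. \emph{Period. Math. Hungar.}, 8:197--211, 1977.

\bibitem{Har} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.

\bibitem{JKLY} H.~Jang, N.~Kaplan, J.~Lee, and M.~Yu. A mod $p$ determinant criterion for Cohen--Lenstra convergence of random $p$-adic matrices with prescribed zero patterns. arXiv:2606.06993, 2026.

\bibitem{KKS} J.~Kahn, J.~Koml\'os, and E.~Szemer\'edi. On the probability that a random $\pm1$-matrix is singular. \emph{J. Amer. Math. Soc.}, 8:223--240, 1995.

\bibitem{KLY} D.~Y. Kang, J.~Lee, and M.~Yu. Random $p$-adic matrices with fixed zero entries and the Cohen--Lenstra distribution. \emph{Selecta Math.}; numbering as in arXiv:2409.01226.

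\bibitem{KLM} A.~J. Klein, J.~B. Lewis, and A.~H. Morales. Counting matrices over finite fields with support on skew Young diagrams and complements of Rothe diagrams. \emph{J. Algebraic Combin.}, 39:429--456, 2014.

\bibitem{LP} J.~Lee and S.~Park. Universality of the cokernels of random $p$-adic matrices with inhomogeneously balanced columns. arXiv:2606.02180, 2026.

\bibitem{Lvov} N.~Lvov. Universality results for random matrices over finite local rings. arXiv:2601.10821, 2026.

\bibitem{MacW} J.~MacWilliams. Orthogonal matrices over finite fields. \emph{Amer. Math. Monthly}, 76:152--164, 1969.

\bibitem{Map} K.~Maples. Cokernels of random matrices satisfy the Cohen--Lenstra heuristics. arXiv:1301.1239, 2013.

\bibitem{Mes} A.~M\'esz\'aros. A phase transition for the cokernels of random band matrices over the $p$-adic integers. Preprint, 2024.

\bibitem{NW} H.~H. Nguyen and M.~M. Wood. Random integral matrices: universality of surjectivity and the cokernel. \emph{Invent. Math.}, 228:1--76, 2022.

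\bibitem{Raj} I.~Rajagopal. Universality for cokernels of partially random integral matrices. arXiv:2607.06952, 2026.

\bibitem{SGGC} D.~Salmond, A.~Grant, I.~Grivell, and T.~Chan. On the rank of random matrices over finite fields. arXiv:1404.3250, 2014.

\bibitem{Shen} J.~Shen. Quantitative universality for cokernels of matrices with symmetries. arXiv:2601.09704, 2026.

\bibitem{Wood} M.~M. Wood. Random integral matrices and the Cohen--Lenstra heuristics. \emph{Amer. J. Math.}, 141:383--398, 2019.

\end{thebibliography}

\end{document}
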